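\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Elliptic denominator formulas for exceptional root systems]
{Elliptic denominator formulas with free parameters for the exceptional affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren and Schlosser found elliptic Weyl denominator formulas with free parameters for the seven infinite families of reduced affine root systems. We give such formulas, with completely factored constants, for the seven exceptional systems. For $E_6$ and $E_7$ they are sums over minuscule weights. For $E_8$ we evaluate a Pfaffian-like sum over orthogonal bases of roots, and a sum over roots and half-periods with fourteen parameters.
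\end{abstract}

\maketitle

\section{Introduction}

Many identities for special functions of several variables come from writing a product over positive roots as an alternating sum. The prototype is Weyl's formula
$$\sum_{w\in W}\det(w)\,e^{w\rho}=\prod_{\alpha>0}\big(e^{\alpha/2}-e^{-\alpha/2}\big).$$
In Macdonald's version for an affine root system $R$ \cite{M1}, the sum is infinite and the product is essentially a product $\Delta_R$ of theta functions, the \emph{Macdonald denominator}.

Rosengren and Schlosser \cite{RS} showed that $\Delta_R$ can also be written as a finite alternating sum containing free parameters. Their main results, \cite[Theorems 4.4 and 4.9]{RS}, are determinant evaluations of types $A$ and $C$. The second one is equivalent to \cite[Corollary 4.10]{RS}, which in terms of the odd theta function $[u]$ reads
\begin{equation}\label{rs}
\sum_{\varepsilon\in\{\pm1\}^n}
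\frac{\big[\sum_kc_k-\sum_i\varepsilon_ix_i\big]\prod_{i=1}^n\prod_{k=1}^{n+2}[c_k+\varepsilon_ix_i]}
{\prod_{1\le i\le j\le n}[\varepsilon_ix_i+\varepsilon_jx_j]}
=\prod_{1\le k<l\le n+2}[c_k+c_l].
\end{equation}
Here $\varepsilon$ runs through a Weyl group orbit, and the denominator is the product over the roots making an acute angle with $\varepsilon$. Clearing denominators gives an identity of the form
\begin{equation}\label{edf}
\sum_{w\in W}\det(w)\,F(wx)=C\,\Delta_R(x).
\end{equation}
We call \eqref{edf} an \emph{elliptic denominator formula} when $W$ is the finite Weyl group, $F$ is a product of theta functions depending on free parameters, and $C$ is an explicit non-zero quotient of products of theta functions.

The paper \cite{RS} gives such formulas for the seven infinite families of irreducible reduced affine root systems, and leaves aside the seven exceptional systems. We obtain elliptic denominator formulas for all seven of these. Hence \emph{every irreducible reduced affine root system has one}. The table lists our product formulas, with the number of terms and the number of independent parameters.
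$$
\begin{array}{l|ccccccc}
\text{type}&E_6&E_7&E_8&F_4&F_4^\vee&G_2&G_2^\vee\\ \hline
\text{terms}&27,\ 27&56,\ 135&2025,\ 480&24&24&6&3\\
\text{parameters}&7,\ 5&8,\ 1&1,\ 14&6&3&4&2\\
\text{statement}&\ref{prod},\ \ref{e6}&\ref{prod},\ \ref{frames}&\ref{frames},\ \ref{e8}&\ref{fg}&\ref{fgv}&\ref{fg}&\ref{fgv}
\end{array}
$$
For instance, let $\Omega$ be the set of $56$ minuscule weights of $E_7$, viewed as linear forms, and write $\mu\sim\lambda$ if $\lambda-\mu$ is a root. Our analogue of \eqref{rs} is
$$\sum_{\lambda\in\Omega}[a+\lambda]\prod_{k=1}^8[c_k+\lambda]\prod_{\mu\sim\lambda}\frac{[a+\mu]}{[\lambda-\mu]}
=[4a]\prod_{k=1}^8[c_k+3a],\qquad c_1+\dots+c_8=-10a.$$

The system $E_8$ has no minuscule weight and needs a different construction. We sum over its $2025$ orthogonal bases of positive roots, and use the fact that exactly one of them has all heights at least $8$. The second $E_8$ formula has many more parameters. It is not quite of the form \eqref{edf}, since the sum also runs over four translations. We do not know whether $E_8$ has a formula of the form \eqref{edf} with several essential parameters, and we do not claim that the parameter counts are maximal.

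The scheme of most proofs is taken from \cite{RS}: Liouville's theorem shows that a sum is constant, and we then look for a point where almost all terms vanish. The work lies in finding summands for which such a point exists. For the sums over orthogonal bases the point is a multiple of $\rho$, a specialization familiar from Macdonald's work on Poincar\'e series \cite{M2}.

Other theta function sums over exceptional Weyl groups have been studied. Aomoto \cite{A} gave product formulas for sums that arise as connection coefficients of Jackson integrals. Ito and Noumi \cite{IN} used symmetrized theta quotients to evaluate an elliptic beta integral of type $G_2$. The sums closest in appearance to ours occur in the blowup equations of six-dimensional gauge theories, which lead to \emph{vanishing} identities for $E_6$ and $E_7$; see \cite{GKSW}, and \cite{GHKSW}, where such identities are checked by series expansion. We have not found the evaluations of types $E$ and $F$ below in the literature. The two formulas of rank two are elementary and are included for completeness.

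Sections \ref{secpre} and \ref{secmaster} fix notation and give the criterion for a sum to be constant. The denominator formulas are proved in Section \ref{secmain}, where we also combine them with determinant evaluations. Section \ref{secpol} records polynomial limits. The fourteen-parameter formula for $E_8$ is proved in Section \ref{secmac}.

\section{Preliminaries}\label{secpre}

Fix $\tau$ in the upper half-plane and write $p^s=e^{2\pi is\tau}$. With $\theta(z;p)=\prod_{j\ge0}(1-zp^j)(1-p^{j+1}/z)$, we put
$$[u]_r=e^{-\pi iu}\,\theta(e^{2\pi iu};p^r),\qquad [u]=[u]_1,\qquad [u\pm v]_r=[u+v]_r[u-v]_r.$$
The function $[u]$ is entire and odd, its zeros are simple and form the lattice $\Z+\tau\Z$, and
\begin{equation}\label{qp}
[u+k]=(-1)^k[u],\qquad [u+k\tau]=(-1)^ke^{-\pi ik(k\tau+2u)}[u],\qquad k\in\Z.
\end{equation}
The same holds for $[u]_r$ with $r\tau$ in place of $\tau$. From $\theta(z;p)\theta(-z;p)=\theta(z^2;p^2)$ we get
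\begin{equation}\label{dup}
[\tfrac14\pm u]=-i\,[\tfrac12-2u]_2.
\end{equation}
In proofs we take the parameters generic; the remaining values follow by continuity.

Let $R$ be a finite irreducible reduced root system in a Euclidean space $V$, with Weyl group $W$, root lattice $Q$ and Weyl vector $\rho$. The variable $x$ lies in $V\otimes\mathbb C$. \emph{We identify a vector $\lambda$ with the linear form $\ip\lambda x$.} Thus $[c+\lambda]$ means $[c+\ip\lambda x]$, and $\lambda^2$ is a quadratic form, whereas $|\lambda|^2=\ip\lambda\lambda$ is a number.

Standard facts on root systems can be found in \cite{B}. In type $E$ we normalize the roots by $|\alpha|^2=2$. Then
\begin{equation}\label{cox}
\sum_{\alpha>0}\ip\alpha x^2=h\ip xx,
\end{equation}
where $h=12,18,30$ for $E_6,E_7,E_8$, and the height of a root is $\hgt\alpha=\ip\alpha\rho$. For $k\ge1$, the number of roots of height $k$ equals the number of exponents that are at least $k$ \cite{K}. The exponents are $1,5,7,9,11,13,17$ for $E_7$ and $1,7,11,13,17,19,23,29$ for $E_8$.

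\section{Elliptic functions on root systems}\label{secmaster}

We describe an exceptional affine root system by a finite root system $R$ and integers $r_\alpha$. For $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$ all $r_\alpha$ equal $1$. For $F_4^\vee$ and $G_2^\vee$ we take $R=F_4$ and $R=G_2$, with $r_\alpha=1$ on the long roots and $r_\alpha=2$, respectively $3$, on the short roots. The affine roots are the functions $r_\alpha(\alpha+k)$ with $k\in\Z$. Up to an elementary factor, the Macdonald denominator is
$$\Delta=\Delta_R=\prod_{\alpha>0}[r_\alpha\alpha]_{r_\alpha}.$$
It satisfies $\Delta(wx)=\det(w)\Delta(x)$. For $\lambda\in V$ we write
$$D_\lambda=\prod_{\alpha\in R,\ \ip\alpha\lambda>0}[r_\alpha\alpha]_{r_\alpha}.$$
Let $\Gamma$ be the lattice in $V\otimes\mathbb C$ generated by the vectors $\alpha^\vee/r_\alpha$ and $\tau\alpha^\vee$, $\alpha\in R$. We call a meromorphic function \emph{elliptic} if it is $\Gamma$-periodic. In type $E$, $\Gamma=Q+\tau Q$.

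\begin{Lemma}\label{bal}
Let $\lambda_k$ and $\alpha_l$ be finitely many integral weights, and let $c_k\in\mathbb C$. If
\begin{equation}\label{bc}
\sum_k\lambda_k^2=\sum_l\alpha_l^2,\qquad \sum_kc_k\lambda_k=0,
\end{equation}
then $\prod_k[c_k+\lambda_k]/\prod_l[\alpha_l]$ has periods $\gamma$ and $\tau\gamma$ for every coroot $\gamma$. In particular, it is elliptic when all $r_\alpha=1$.
\end{Lemma}

\begin{proof}
Apply \eqref{qp} to each factor. The exponentials cancel by \eqref{bc} and polarization. The signs cancel since an integer has the same parity as its square.
\end{proof}

The next statement plays the role of the master formula \cite[Proposition 3.4]{RS}. It is a standard fact in the theory of affine root systems.

\begin{Proposition}\label{master}
If $S$ is elliptic and $W$-invariant, and $S\Delta$ is entire, then $S$ is constant.
\end{Proposition}

\begin{proof}
The function $S$ has at most simple poles, along the hyperplanes $\ip\alpha x=u$ with $u\in r_\alpha^{-1}\Z+\tau\Z$. It is invariant under $x\mapsto s_\alpha x+u\alpha^\vee$, the reflection in such a hyperplane. So $(\ip\alpha x-u)S$ is odd under this reflection and vanishes at the generic points of the hyperplane. Thus $S$ is entire, and Liouville's theorem applies.
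\end{proof}

We mostly use this for $S=\sum_\lambda T_\lambda$, where $\lambda$ runs through a $W$-orbit, $T_{w\lambda}(wx)=T_\lambda(x)$ and $T_\lambda D_\lambda$ is entire. Such a sum is constant as soon as one term is elliptic.

\section{Elliptic denominator formulas}\label{secmain}

\subsection{Minuscule sums of type $E_6$ and $E_7$}

Let $R$ be $E_6$ or $E_7$, and let $\Omega$ be the orbit of a minuscule weight. We call $\lambda,\mu\in\Omega$ \emph{adjacent}, and write $\mu\sim\lambda$, if $\ip\lambda\mu=|\lambda|^2-1$. The neighbours of $\lambda$ are the weights $\lambda-\alpha$ with $\alpha\in R$ and $\ip\alpha\lambda=1$, so that $D_\lambda=\prod_{\mu\sim\lambda}[\lambda-\mu]$. Let $N$ be their number.

For $E_6$, the inner products of $\lambda$ with the $27$ weights are $\frac43,\frac13,-\frac23$, with multiplicities $1,16,10$. For $E_7$, the inner products with the $56$ weights are $\frac32,\frac12,-\frac12,-\frac32$, with multiplicities $1,27,27,1$. By \eqref{cox}, the roots with $\ip\alpha\lambda=1$ sum to $h\lambda$. Hence
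\begin{equation}\label{mom}
\sum_{\mu\sim\lambda}\mu=(N-h)\lambda,\qquad
\sum_{\mu\sim\lambda}\mu^2+(2h-N)\lambda^2=\sum_{\mu\sim\lambda}(\lambda-\mu)^2.
\end{equation}
The pair $(N-h,2h-N)$ is $(4,8)$ for $E_6$ and $(9,9)$ for $E_7$.

For $E_6$ we use coordinates $x=(u,v,z)$, where $u,v,z\in\mathbb C^3$ each have coordinate sum zero. The weights are $u_i-v_j$, $v_j-z_k$ and $z_k-u_i$. The roots are $u_i-u_j$, $v_i-v_j$, $z_i-z_j$ ($i\ne j$) and $\pm(u_i+v_j+z_k)$. For $E_7$ we take $x\in\mathbb C^8$ with coordinate sum zero, and the weights are $\pm(x_i+x_j)$, $i<j$.

\begin{Theorem}[Sums of type $E_6$ and $E_7$]\label{min}
Let $f(u)=\prod_{k=1}^{2h-N}[c_k+u]$, where $\sum_kc_k=-(N-h)a$. Then
$$\sum_{\lambda\in\Omega}f(\lambda)\prod_{\mu\sim\lambda}\frac{[a+\mu]}{[\lambda-\mu]}
=\begin{cases}f(2a)+2f(-a),&R=E_6,\\ f(3a)-3f(-a),&R=E_7.\end{cases}$$
\end{Theorem}

\begin{proof}
By \eqref{mom}, Lemma \ref{bal} and Proposition \ref{master}, the sum does not depend on $x$.

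For $E_6$ let $n=3$ and $\mu_j=u_j-v_j$. For $E_7$ let $n=4$ and $\mu_j=x_{2j-1}+x_{2j}$. In both cases $\mu_1+\dots+\mu_n=0$, and $\ip{\mu_i}{\mu_j}=|\mu_i|^2-2$ for $i\ne j$. Since $\sum_j\ip\mu{\mu_j}=0$, a weight $\mu\in\Omega$ different from all $\pm\mu_j$ is adjacent to exactly two of the $\mu_j$. The vector $-\mu_j$ lies in $\Omega$ only for $E_7$, and is then adjacent to the three $\mu_i$ with $i\ne j$.

We evaluate the sum at a generic point with
$$\mu_1(x)=\dots=\mu_{n-1}(x)=-a,\qquad\text{and hence}\qquad \mu_n(x)=(n-1)a.$$
No denominator vanishes there. Otherwise some root would have the form $\alpha=\sum_{j<n}d_j\mu_j$ with $\sum d_j=0$. Then $2d_j=\ip\alpha{\mu_j}\in\{0,\pm1\}$, so $|\alpha|^2=2\sum d_j^2\le\frac32$, which is false.

If $\lambda$ is not one of the $\mu_j$, it is adjacent to some $\mu_j$ with $j<n$, and its term vanishes. If $\lambda=\mu_j$ with $j<n$, every quotient $[a+\mu]/[\lambda-\mu]$ equals $-1$, and the term is $(-1)^Nf(-a)$.

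It remains to show that the product over $\mu\sim\mu_n$ equals $1$. For $j<n$, let $M_j$ be the set of common neighbours of $\mu_j$ and $\mu_n$ other than the $-\mu_k$. If $\mu$ is a common neighbour, then so is $\mu^*=\mu_j+\mu_n-\mu$, which is the reflection of $\mu_j$ in the root $\mu_n-\mu$. For $E_7$ this involution interchanges the two common neighbours of the form $-\mu_k$. So in both cases it preserves $M_j$. At our point $\mu_n-\mu^*=\mu-\mu_j=\mu+a$, and therefore
$$\prod_{\mu\in M_j}\frac{[a+\mu]}{[\mu_n-\mu]}=\prod_{\mu\in M_j}\frac{[a+\mu]}{[\mu_n-\mu^*]}=1.$$
The sets $M_j$ are disjoint. They contain all neighbours of $\mu_n$ except, for $E_7$, the three weights $-\mu_j$ with $j<4$. Each of these contributes $[2a]/[2a]=1$.
\end{proof}

Choosing the last $c_k$ equal to $a$ makes $f(-a)$ vanish, and we obtain product formulas.

\begin{Corollary}[Denominator formulas of type $E_6$ and $E_7$]\label{prod}
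For $E_6$ and $c_1+\dots+c_7=-5a$,
$$\sum_{\lambda\in\Omega}\frac{[a+\lambda]}{D_\lambda}\prod_{\mu\sim\lambda}[a+\mu]\prod_{k=1}^7[c_k+\lambda]=[3a]\prod_{k=1}^7[c_k+2a].$$
For $E_7$ and $c_1+\dots+c_8=-10a$,
$$\sum_{\lambda\in\Omega}\frac{[a+\lambda]}{D_\lambda}\prod_{\mu\sim\lambda}[a+\mu]\prod_{k=1}^8[c_k+\lambda]=[4a]\prod_{k=1}^8[c_k+3a].$$
\end{Corollary}

For $E_6$ there is a second formula. Let $\Omega_\lambda$ be the set of ten weights $\nu\in\Omega$ with $\ip\nu\lambda=-\frac23$.

\begin{Theorem}[A second $E_6$ type denominator formula]\label{e6}
If $c_1+\dots+c_4=5(a+b)$, then
$$\sum_{\lambda\in\Omega}\frac1{D_\lambda}\prod_{\nu\in\Omega_\lambda}[a+\nu][b+\nu]\prod_{k=1}^4[c_k+\lambda]
=[3a][2a+b][a+2b][3b]\prod_{k=1}^4[c_k-2a-2b].$$
\end{Theorem}

\begin{proof}
The $27$ weights sum to zero, so $\sum_{\nu\in\Omega_\lambda}\nu=-5\lambda$ by \eqref{mom}. This gives the second condition in \eqref{bc}. The first one is
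$$2\sum_{\nu\in\Omega_\lambda}\nu^2+4\lambda^2=\sum_{\mu\sim\lambda}(\lambda-\mu)^2.$$
Both sides are invariant under the stabilizer of $\lambda$, which is a Weyl group of type $D_5$ acting irreducibly on $\lambda^\perp$. Both have value $16$ at $x=\lambda$ and trace $32$, so they are equal. Thus the sum is constant.

Take $u=-v=(a,b,-a-b)$ and $z$ generic; no root vanishes at this point. For $\lambda=u_i-v_j$, the set $\Omega_\lambda$ consists of the $u_{i'}-v_{j'}$ with $i'\ne i$ and $j'\ne j$, together with all $v_j-z_k$ and $z_k-u_i$. The four weights
$$u_1-v_3,\quad u_2-v_3,\quad u_3-v_1,\quad u_3-v_2$$
take the values $-b,-a,-b,-a$. Every $\lambda\ne u_3-v_3$ belongs to $\Omega_\nu$ for one of these four weights $\nu$, so its term vanishes.

For $\lambda=u_3-v_3$, whose value is $-2a-2b$, the elements of $\Omega_\lambda$ take the values $2a$, $2b$, $a+b$ (twice) and $a+b\pm z_k$. The roots in $D_\lambda$ are $u_3-u_i$, $v_i-v_3$, $u_3+v_i+z_k$ and $-u_i-v_3-z_k$, with $i=1,2$. Hence
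$$D_\lambda=[2a+b]^2[a+2b]^2\prod_{k=1}^3[2a+b\pm z_k][a+2b\pm z_k],$$
and $\prod_{\nu\in\Omega_\lambda}[a+\nu][b+\nu]=[3a][2a+b][a+2b][3b]\,D_\lambda$.
\end{proof}

\begin{Remark}
Consider numerators built from factors $\prod_{\mu\in O}[c+\mu]$, where $O\subset\Omega$ is an orbit of the stabilizer of $\lambda$. Theorems \ref{min} and \ref{e6} cover all such numerators that satisfy \eqref{bc} with denominator $D_\lambda$. Indeed, let $m_j$ be the number of factors with $|O|=j$, and compare traces and values at $\lambda$. For $E_6$ we get $m_1+16m_{16}+10m_{10}=24$ and $2m_1+2m_{16}+5m_{10}=18$, so $(m_1,m_{16},m_{10})$ is $(8,1,0)$ or $(4,0,2)$. For $E_7$, where orbits of equal size agree up to sign, we get $m_1+27m_{27}=36$ and $m_1+3m_{27}=12$, so $(m_1,m_{27})=(9,1)$.
\end{Remark}

\subsection{Pfaffian-like sums of type $E_7$ and $E_8$}

Let $R=E_n$ with $n=7$ or $8$, and write $h=4m-2$, so that $m=5$ or $8$. A \emph{frame} is a set of $n$ mutually orthogonal positive roots. There are $135$ frames for $E_7$ and $2025$ for $E_8$, and $W$ permutes them transitively if the signs of roots are ignored; see Green and Xu \cite{GX}. For $D_n$ with $n$ even, frames correspond to perfect matchings, so a signed sum over frames is an analogue of a Pfaffian. For every frame $B$,
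\begin{equation}\label{fr}
\sum_{\beta\in B}\beta^2=2\ip xx=\frac2h\sum_{\alpha>0}\alpha^2.
\end{equation}

\begin{Lemma}\label{unique}
There is exactly one frame $B_0$ in which all roots have height at least $m$. The heights are $5,5,5,5,7,9,13$ for $E_7$ and $8,8,8,8,10,12,16,22$ for $E_8$.
\end{Lemma}

\begin{proof}
We use the usual model of $E_n$ in the lattice with orthogonal basis $\ell,e_0,\dots,e_{n-1}$, where $|\ell|^2=-1$ and $|e_i|^2=1$. The simple roots are $e_i-e_{i+1}$ and $\ell-e_0-e_1-e_2$. A root $d\ell-\sum k_ie_i$ has \emph{degree} $d$ and height $\sum ik_i-2d$. With $e_I=\sum_{i\in I}e_i$, the positive roots are
$$e_i-e_j\ \ (i<j),\qquad \ell-e_I\ \ (|I|=3),\qquad 2\ell-e_I\ \ (|I|=6)$$
and, for $E_8$, the eight roots $3\ell-e_{\{0,\dots,7\}}-e_i$. The degree is a linear form. So by \eqref{fr} the squared degrees in a frame add up to $(35+4\cdot7)/9=7$ for $E_7$, and to $(56+4\cdot28+9\cdot8)/15=16$ for $E_8$.

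Two roots $\ell-e_I$ and $\ell-e_J$ are orthogonal exactly when $|I\cap J|=1$. Seven such triples on seven points cover each of the $21$ pairs once, and so form a Fano plane.

Let $n=7$. The degrees in a frame are either $2,1,1,1,0,0,0$ or all equal to $1$. A root $e_i-e_j$ of height $j-i\ge5$ has $i\in\{0,1\}$, so three such roots cannot be orthogonal. We therefore need the Fano planes on $\{0,\dots,6\}$ with all line sums at least $7$. The three lines through $0$ have total sum $21$, so they are $016$, $025$, $034$. The two other lines through $1$ are either $123,145$ or $124,135$, and $123$ is excluded. The last two lines are then forced to be $236$ and $456$. The line sums are $7,7,7,7,9,11,15$, and subtracting $2$ gives the heights.

Let $n=8$. Roots of degree $0$ have height at most $7$ and are excluded. Eight positive squares with sum $16$ must be $9,1,\dots,1$. So the frame consists of one root $3\ell-e_{\{0,\dots,7\}}-e_i$ and seven roots $\ell-e_I$. Orthogonality means that the triples $I$ form a Fano plane on $\{0,\dots,7\}\setminus\{i\}$, and we need all line sums to be at least $10$. If $i\ne0$, the three lines through $0$ have total sum $28-i<30$, which is impossible. Thus $i=0$, and the root of degree $3$ has height $22$. Subtracting $1$ from each label gives the problem solved for $E_7$. The other seven heights are therefore those for $E_7$ increased by $3$.
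\end{proof}

The Fano plane found here also occurs in \cite{GX}, as an extreme element of a partially ordered set of frames. We now attach signs to the frames. Let $\pi_B=\prod_{\beta\in B}\beta$, a polynomial in $x$.

\begin{Lemma}\label{sign}
There are unique signs $\sgn(B)$ such that $w\pi_{B_0}=\det(w)\sgn(B)\,\pi_B$ whenever $w\in W$ maps $B_0$ to $B$ up to signs. In particular, $\sgn(B_0)=1$.
\end{Lemma}

\begin{proof}
Write $B_0=\{\beta_1,\dots,\beta_n\}$. We must show that $w\pi_{B_0}=\det(w)\pi_{B_0}$ when $w$ is a signed permutation of the $\beta_i$. This says that the underlying permutation is even.

The permutation preserves the binary code formed by the words $(\ip\gamma{\beta_i}\bmod2)_i$ with $\gamma\in Q$. This code is isomorphic to $Q/\bigoplus\Z\beta_i$. Comparing discriminants, it has $8$ words for $E_7$ and $16$ for $E_8$. All its weights are divisible by $4$, since $\sum_i\ip\gamma{\beta_i}^2=2|\gamma|^2\in4\Z$. So it is the simplex code of length $7$, respectively the extended Hamming code of length $8$. Their automorphism groups are $GL_3(\mathbb F_2)$ and $\mathbb F_2^3\rtimes GL_3(\mathbb F_2)$ \cite{MS}. Both groups are perfect, and hence contain only even permutations.
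\end{proof}

\begin{Theorem}[Denominator formulas of type $E_7$ and $E_8$]\label{frames}
Let $P_k=[t][2t]\dotsm[kt]$. Then, summing over all frames,
\begin{align*}
\sum_B\sgn(B)\prod_{\beta\in B}\prod_{k=-4}^4[\beta+kt]&=\frac{P_9^3}{P_1P_2P_4P_5P_7P_8}\,\Delta_{E_7},\\
\sum_B\sgn(B)\prod_{\beta\in B}\prod_{k=-7}^7[\beta+kt]&=\frac{P_{15}^4}{P_1P_2P_4P_7P_8P_{11}P_{13}P_{14}}\,\Delta_{E_8}.
\end{align*}
\end{Theorem}

\begin{proof}
The function $g(u)=\prod_{|k|<m}[u+kt]$ is odd. By Lemma \ref{sign}, the left-hand side is a positive multiple of $\sum_w\det(w)\prod_{\beta\in B_0}g(w\beta)$, so its quotient $S$ by $\Delta$ is $W$-invariant. Now $g$ has $h/2$ factors, and their shifts sum to zero. By \eqref{fr} and Lemma \ref{bal}, $S$ is elliptic. By Proposition \ref{master} it is constant.

Take $x=t\rho$. Then $\Delta=\prod_eP_e$, where $e$ runs through the exponents. For a positive integer $H$, we have $g(Ht)=0$ if $H<m$, and $g(Ht)=P_{H+m-1}/P_{H-m}$ otherwise, with $P_0=1$. By Lemma \ref{unique} only $B_0$ contributes. Its term is
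$$P_9^4\,\frac{P_{11}P_{13}P_{17}}{P_2P_4P_8}\quad\text{for }E_7,\qquad
P_{15}^4\,\frac{P_{17}P_{19}P_{23}P_{29}}{P_2P_4P_8P_{14}}\quad\text{for }E_8.$$
Division by $\prod_eP_e$ gives the stated constants.
\end{proof}

\subsection{Formulas of type $F_4$, $G_2$, $F_4^\vee$ and $G_2^\vee$}

Let $\Sigma$ be the set of short roots. For $F_4$ these are $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$, and the long roots are $\pm x_i\pm x_j$. In the proofs for $F_4$ and $F_4^\vee$, $j$ runs through $2,3,4$, and $s$ through the eight roots $\frac12(x_1\pm x_2\pm x_3\pm x_4)$. For $G_2$ we take $x_1+x_2+x_3=0$, with short roots $\pm x_i$ and long roots $x_i-x_j$.

\begin{Theorem}[Denominator formulas of type $F_4$ and $G_2$]\label{fg}
For $F_4$ and $c_1+\dots+c_6=-5a$,
$$\sum_{\lambda\in\Sigma}\frac1{D_\lambda}\prod_{\mu\in\Sigma,\ \ip\mu\lambda\ge0}[a+\mu]\prod_{k=1}^6[c_k+\lambda]
=\frac{[2a][3a]}{[a]^2}\prod_{k=1}^6[c_k+2a].$$
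For $G_2$ and $c_1+\dots+c_4=-a$,
$$\sum_{\lambda\in\Sigma}\frac1{D_\lambda}\prod_{\mu\in\Sigma,\ \mu\ne-\lambda}[a+\mu]\prod_{k=1}^4[c_k+\lambda]
=\frac{[2a]}{[a]}\prod_{k=1}^4[c_k+a].$$
\end{Theorem}

\begin{proof}
For $F_4$, the term with $\lambda=x_1$ is
$$\frac{[a+x_1]}{[x_1]}\prod_j\frac{[a\pm x_j]}{[x_1\pm x_j]}\prod_s\frac{[a+s]}{[s]}\prod_{k=1}^6[c_k+x_1].$$
It satisfies \eqref{bc}, since $\sum s=4x_1$, so the sum is constant. Take $x_1=2a$ and $x_2+x_3+x_4=0$. The two short roots $\frac12(-x_1\pm(x_2+x_3+x_4))$ then have value $-a$. A term vanishes unless $\lambda$ has inner product at most $-\frac12$ with both of them. As their sum is $-x_1$, this forces $\lambda=x_1$. The roots $s$ take the values $a,a,a\pm x_j$, and the displayed term reduces to the right-hand side.

For $G_2$, the term with $\lambda=x_1$ is
$$\frac{[a+x_1][a\pm x_2][a\pm x_3]\prod_{k=1}^4[c_k+x_1]}{[x_1][-x_2][-x_3][x_1-x_2][x_1-x_3]}.$$
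Again \eqref{bc} holds, both quadratic forms being $5x_1^2+2x_2^2+2x_3^2$. At $x_1=a$ the other terms vanish, since they contain $[a-x_1]$. This term reduces to the right-hand side, because $a+x_2=-x_3$ and $a+x_3=-x_2$.
\end{proof}

\begin{Theorem}[Denominator formulas of type $F_4^\vee$ and $G_2^\vee$]\label{fgv}
For $F_4^\vee$, let
$$G(u)=e^{2\pi iu}\prod_{k=1}^4[c_k+2u]_2,\qquad c_1+\dots+c_4=\tau+\tfrac12.$$
Then
$$\sum_{\lambda\in\Sigma}\frac{G(\lambda)}{D_\lambda}\prod_{\mu\in\Sigma,\ \mu>0,\ \mu\ne\pm\lambda}[\tfrac14\pm\mu]=\frac{2\,G(\frac14)}{[\frac12]_2}.$$
For $G_2^\vee$, with sum and product over the cyclic permutations of $(x_1,x_2,x_3)$,
$$\sum_{\mathrm{cyc}}[x_1-x_2][a\pm(x_1-x_2)]\,[3x_3]_3[b\pm3x_3]_3
=\frac{[b]\,[3a]_3}{[a]\,[b]_3}\prod_{\mathrm{cyc}}[x_1-x_2][3x_3]_3.$$
\end{Theorem}

\begin{proof}
For $F_4^\vee$, the lattice $\Gamma$ is generated by $\Z^4$, the vector $(\frac12,\frac12,\frac12,\frac12)$, and the $\tau\gamma$ with $\gamma\in\Z^4$ of even coordinate sum. The term with $\lambda=x_1$ is $T'T''$, where
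$$T'=\frac{G(x_1)}{[2x_1]_2}\prod_j\frac{[\frac14\pm x_j]}{[x_1\pm x_j]},\qquad T''=\prod_s\frac{[\frac14\pm s]}{[2s]_2}.$$
The function $[\frac14\pm u]/[2u]_2$ has period $\frac12$ and changes sign under $u\mapsto u+\tau$. Since $\sum s=4x_1$, it follows that $T''$ is elliptic. Next, $G(u+\frac12)=-G(u)$ and $G(u+\tau)=-e^{-8\pi i(\tau+2u)}G(u)$. Hence $T'$ has periods $1$ and $\tau$ in each $x_i$. Adding $\frac12$ to all $x_i$ changes the sign of $G(x_1)$, of $[2x_1]_2$, of each $[\frac14\pm x_j]$ and of each $[x_1+x_j]$, which makes eight sign changes. So $T'$ is elliptic, and the sum is constant.

At $x_1=\frac14$ only the terms with $\lambda=\pm x_1$ survive, and $T'=G(\frac14)/[\frac12]_2$. By \eqref{dup}, $[\frac14\pm s]=-i[2(x_1-s)]_2$ at this point. Since $s\mapsto x_1-s$ permutes the eight roots $s$, we get $T''=1$. The term with $\lambda=-x_1$ has the same value, because $D_{-\lambda}=-D_\lambda$ and $G(-\frac14)=-G(\frac14)$.

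For $G_2^\vee$, divide by the product on the right, which is $\pm\Delta$. The first term becomes
$$T=\frac{[a\pm(x_1-x_2)]\,[b\pm3x_3]_3}{[x_2-x_3][x_3-x_1][3x_1]_3[3x_2]_3}.$$
It is invariant under $x\mapsto-x$ and under $x_1\leftrightarrow x_2$, so its cyclic sum is $W$-invariant. By \eqref{qp}, the permutations of $\frac13(2,-1,-1)$ are periods of $T$. The function $[3u]_3$ has the same multiplier as $[u]^3$ under $u\mapsto u+\tau$, and
$$2(x_1-x_2)^2+6x_3^2=(x_2-x_3)^2+(x_3-x_1)^2+3x_1^2+3x_2^2.$$
So Lemma \ref{bal} gives the periods $\tau\alpha^\vee$, and the cyclic sum is constant. At $x=(a+\frac b3,\frac b3,-a-\frac{2b}3)$ we have $x_1-x_2=a$ and $3x_2=b$, so two terms vanish. The third one is
$$\frac{[2a+b][-b]\,[3a+2b]_3[-3a]_3}{[-2a-b][a]\,[b]_3[-3a-2b]_3}=\frac{[b]\,[3a]_3}{[a]\,[b]_3}.\qedhere$$
\end{proof}

\subsection{Sums of determinants}

In \cite{RS}, the type $C$ determinant is the result of combining \eqref{rs} with a determinant of type $A$. Our orbit sums can be used in the same way. Let $\lambda$ be the dominant element of the orbit, and let $L$ be the system of roots orthogonal to $\lambda$. For $E_7$, $E_6$, $F_4$, $F_4^\vee$, $G_2$ it has type $E_6$, $D_5$, $B_3$, $B_3^\vee$, $A_1$, respectively.

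\begin{Corollary}\label{nest}
Write any of the above sums over $\Omega$ or $\Sigma$ as $\sum_\mu N_\mu/D_\mu=C$. If $\Phi=K\Delta_L$ with $K$ constant, then
$$\sum_{w\in W/W_L}\det(w)\,(N_\lambda\Phi)(w^{-1}x)=CK\,\Delta_R(x).$$
\end{Corollary}

\begin{proof}
The stabilizer of $\lambda$ is the Weyl group $W_L$ of $L$, and $\Delta_R=D_\lambda\Delta_L$. So the term indexed by $w$ equals $K\Delta_RN_{w\lambda}/D_{w\lambda}$.
\end{proof}

The choice $\Phi=\Delta_L$ gives the form \eqref{edf}. When $L$ is classical, we may instead let $\Phi$ be any determinant of type $L$ from \cite{RS}, whose parameters then add to ours.

For example, let $R=E_6$, and choose coordinates on $\lambda^\perp$ in which the positive roots of $L$ are $y_j\pm y_k$, $1\le k<j\le5$. Warnaar's determinant (\cite[Lemma 5.3]{W}, \cite[Proposition 4.1]{RS}) states that
$$\det_{1\le i,j\le5}\Bigg(\prod_{k<j}[b_{kj}\pm y_i]\prod_{k>j}[d_k\pm y_i]\Bigg)=\prod_{k<j}[b_{kj}\pm d_j]\cdot\Delta_L.$$
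With Corollary \ref{prod}, this writes an explicit product times $\Delta_{E_6}$ as a sum of $27$ determinants, with $21$ free parameters. That sum can in turn serve as $\Phi$ for $E_7$.

\section{Some polynomial identities}\label{secpol}

When $p\to0$, both $[u]$ and $[u]_3$ tend to $-2i\sin\pi u$. All formulas in Section \ref{secmain} have such a trigonometric limit, apart from the one for $F_4^\vee$, whose balancing condition involves $\tau$. Scaling $x$ and all parameters by $\epsilon$ and letting $\epsilon\to0$, we may further replace $[u]$ by $u$. In Theorem \ref{frames} the constants then no longer depend on $t$. Putting $t=0$ gives the following expansions of the product of the positive roots.

\begin{Corollary}
For $E_7$ and $E_8$, respectively,
$$\sum_B\sgn(B)\,\pi_B^9=\frac{9!^3}{2!\,4!\,5!\,7!\,8!}\prod_{\alpha>0}\alpha,\qquad
\sum_B\sgn(B)\,\pi_B^{15}=\frac{15!^4}{2!\,4!\,7!\,8!\,11!\,13!\,14!}\prod_{\alpha>0}\alpha.$$
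\end{Corollary}

\section{The Macdonald identity and a second formula of type $E_8$}\label{secmac}

Let $R=E_8$. Suppose that \eqref{bc} holds with the positive roots as the $\alpha_l$. Taking traces gives $\sum|\lambda_k|^2=240$. Since $E_8$ has no non-zero weights shorter than the roots, a numerator can have no more non-constant factors than $\Delta$ has. There is thus no room for the additional factors that carry the parameters for $E_6$ and $E_7$. We gain room by allowing half-roots, and restore ellipticity by summing over four translations.

\begin{Theorem}[An $E_8$ type formula with fourteen parameters]\label{e8}
Let
$$g(u)=[4u]_2\prod_{k=1}^{13}[c_k\pm2u]_2,\qquad
T_\beta=\frac{g(\beta/2)}{D_\beta}\prod_{\alpha\in R,\ \ip\alpha\beta=1}[t+\alpha-\beta/2].$$
For each positive root $\beta$, choose a root $\gamma_\beta$ with $\ip{\gamma_\beta}\beta=1$. Then
$$\sum_{\beta>0}\ \sum_{\omega\in\{0,1,\tau,1+\tau\}}T_\beta(x+\omega\gamma_\beta)=\frac{16\,[4t]_2}{[2t]}\prod_{k=1}^{13}[c_k\pm2t]_2.$$
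\end{Theorem}

Here we find the constant from a Fourier coefficient. The idea of decomposing the affine denominator along a root, and then counting roots by height, goes back to Nahm's work on $SU(2)$ modular invariants \cite{N}. We use the Macdonald identity for $E_8$ \cite[Theorem 8.1]{M1} in the form
\begin{equation}\label{mac}
\Delta=\kappa\sum_{\nu\in Q}\varepsilon(\nu)X_\nu,\qquad X_\nu(x)=p^{|\nu|^2/60}e^{2\pi i\ip\nu x}.
\end{equation}
Here $\kappa\ne0$ depends only on $\tau$. Moreover, $\varepsilon(w\rho+30\gamma)=\det(w)$ for $w\in W$ and $\gamma\in Q$, and $\varepsilon$ vanishes outside $W\rho+30Q$.

\begin{Lemma}\label{line}
Let $\beta$ be a root of even height $k$, and let $m\in\Z$. Then $\varepsilon(\rho+m\beta)$ equals $1$ if $m\equiv0$, equals $-1$ if $m\equiv-k\pmod{30}$, and vanishes otherwise.
\end{Lemma}

\begin{proof}
The first two values are clear, since $s_\beta\rho=\rho-k\beta$. Suppose that $\rho+m\beta\in W\rho+30Q$. Comparing norms modulo $60$ gives $m(m+k)\equiv0\pmod{30}$, so $m=2n$ is even. Also, $\ip\alpha{\rho+m\beta}\not\equiv0\pmod{30}$ for every root $\alpha$, because no height is divisible by $30$.

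Use the standard coordinates, in which the roots are $\pm e_i\pm e_j$ and $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Let $v=(0,1,2,3,4,5,6,8)$. The inner products of $2v$ with the roots are non-zero integers, the largest being $29$. So we may choose the positive system in such a way that $\rho=2v$. The roots of even height are then the $\pm e_i\pm e_j$.

The coordinates of $v$ represent the eight classes of integers modulo $15$ and sign. By the first paragraph, so do those of $v+n\beta$. Write $\beta=\sigma e_i+\sigma'e_j$ with $\sigma,\sigma'=\pm1$, and put $A=\sigma v_i$, $B=\sigma'v_j$. Then $k=2(A+B)$ and $A\not\equiv B\pmod{15}$. Only two coordinates have changed, so modulo $15$ there are two cases.

If $A+n\equiv\pm A$ and $B+n\equiv\pm B$, then $n\equiv0$, since otherwise $n\equiv-2A\equiv-2B$. If $A+n\equiv\pm B$ and $B+n\equiv\pm A$, then $n\equiv-A-B$, since otherwise $n\equiv B-A\equiv A-B$. Thus $m\equiv0$ or $m\equiv-k\pmod{30}$.
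\end{proof}

\begin{proof}[Proof of Theorem \ref{e8}]
The function $g$ is odd, has period $\frac12$, and satisfies $g(u+\tau)=e^{-60\pi i(\tau+2u)}g(u)$. Hence
$$g(u)=\sum_{k\in\Z}b_k\,p^{k^2/120}e^{2\pi iku},\qquad b_{k+60}=b_k=-b_{-k},$$
and $b_k=0$ when $k$ is odd or divisible by $30$. By the definition of $T_\beta$,
\begin{equation}\label{psi}
\Psi_\beta(x):=[2t]\,T_\beta(x)\Delta(x)=g\big(\tfrac12\ip\beta x\big)\,\Delta\big(x-\tfrac12\ip\beta x\beta+t\beta\big).
\end{equation}
For $\gamma\in Q$, \eqref{qp} and \eqref{cox} give
\begin{equation}\label{dq}
\Delta(x+\gamma)=\Delta(x),\qquad \Delta(x+\tau\gamma)=e^{-30\pi i(\tau|\gamma|^2+2\ip\gamma x)}\Delta(x).
\end{equation}

We first show that the double sum, which we call $S$, is constant. By \eqref{psi} and \eqref{dq}, $T_\beta$ has periods $\gamma$ and $\tau\gamma$, both for $\gamma=\beta$ and for $\gamma\in Q$ orthogonal to $\beta$. These periods generate the sublattice of $\Gamma$ on which $\beta$ takes values in $2\Z+2\tau\Z$. The four vectors $\omega\gamma_\beta$ represent its cosets. So the inner sum is elliptic and independent of the choice of $\gamma_\beta$. The involution $\alpha\mapsto\beta-\alpha$ on the $56$ roots with $\ip\alpha\beta=1$ shows that $T_{-\beta}=T_\beta$. Hence $S$ is $W$-invariant. Since $S\Delta$ is entire, Proposition \ref{master} applies.

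Write $\Psi_\beta=\kappa\sum_{\nu\in\frac12Q}\psi_\beta(\nu)X_\nu$. By \eqref{dq}, we have $X_\nu(x+\tau\gamma)\Delta(x)/\Delta(x+\tau\gamma)=X_{\nu+30\gamma}(x)$ for $\gamma\in Q$. Therefore
$$[2t]\,S\Delta=\kappa\sum_{\beta>0}\sum_\nu\psi_\beta(\nu)\big(1+e^{2\pi i\ip\nu{\gamma_\beta}}\big)\big(X_\nu+X_{\nu+30\gamma_\beta}\big).$$
Comparing coefficients of $X_\rho$ gives
\begin{equation}\label{coef}
[2t]\,S=2\sum_{\beta>0}\big(\psi_\beta(\rho)+\psi_\beta(\rho-30\gamma_\beta)\big).
\end{equation}

Now insert \eqref{mac} and the series for $g$ into \eqref{psi}. Let $\nu\in Q$ and $k=\ip\nu\beta$. The terms of \eqref{mac} that contribute to $X_\nu$ are indexed by the elements of $Q$ with the same projection to $\beta^\perp$ as $\nu$. These are the $\nu+m\beta$ with $m\in\Z$. Since $2|\nu+m\beta|^2+k^2=2|\nu|^2+(k+2m)^2$, we find
$$\psi_\beta(\nu)=b_k\sum_{m\in\Z}\varepsilon(\nu+m\beta)\,p^{(k+2m)^2/120}e^{2\pi i(k+2m)t}.$$
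Put
$$\varphi_k=b_k\sum_{l\equiv k\ (60)}p^{l^2/120}e^{2\pi ilt},\qquad\text{so that}\qquad g(t)=\sum_{k\bmod60}\varphi_k.$$
If $\nu\in\rho+30Q$, then $\psi_\beta(\nu)=\varphi_k+\varphi_{-k}$. For even $k$ this follows from Lemma \ref{line}, and for odd $k$ both sides vanish. So \eqref{coef} becomes
$$[2t]\,S=2\sum_{\beta\in R}\big(\varphi_{\hgt\beta}+\varphi_{\hgt\beta+30}\big)=2\sum_{k\bmod60}n_k\varphi_k,$$
where $n_k$ is the number of roots whose height is congruent to $k$ modulo $30$.

For $0<k<30$, $n_k$ is the number of exponents $e\ge k$ plus the number of exponents $e\ge30-k$. The exponents are odd and symmetric under $e\mapsto30-e$, so $n_k=8$ when $k$ is even. Since $\varphi_k=0$ when $k$ is odd or divisible by $30$, we conclude that $[2t]\,S=16\,g(t)$.
\end{proof}

\end{document}
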